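\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Herm}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\env}{env}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
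\newtheorem{exm}[thm]{Example}
\title{A Hitchin-Kobayashi correspondence for weak Z-critical metrics on rank 2 bundles over K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a stability condition on the subsheaves of a rank~$2$ bundle over a compact K\"ahler surface implies the existence of a finite energy solution of the $Z$-critical equation. In an explicit numerical range the condition is also necessary. No symmetry and no large volume limit are assumed. The solution is unique up to scale, and it equals the smooth $Z$-positive solution whenever there is one. The results apply to the deformed Hermitian Yang-Mills equation, and they give weak almost Hermite-Einstein metrics on all Gieseker stable rank~$2$ bundles over surfaces.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $E$ be a holomorphic vector bundle on a compact connected K\"ahler surface $(X,\omega)$. To a polynomial central charge $Z$, Dervan, McCarthy and Sektnan~\cite{DMS} attach the \emph{$Z$-critical equation} for a Hermitian metric $h$ on $E$. In terms of the normalised curvature $\F(h)=\frac{\I}{2\pi}F(h)$ it reads
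\begin{equation}\label{eq:Z}
\alpha\,\F(h)^2+\beta\wedge\F(h)+\gamma\otimes\id_E=0,
\end{equation}
see~\cite[\S2]{KS}. Here $\alpha$ is a real number, $\beta$ is a closed real $(1,1)$-form, and $\gamma$ is a real $(2,2)$-form such that the trace of the left-hand side has integral zero. The deformed Hermitian Yang-Mills (dHYM) equation, Leung's almost Hermite-Einstein equation~\cite{Leu} and Pingali's vector bundle Monge-Amp\`ere equation~\cite{Pin20} all have this form.

The main question about~\eqref{eq:Z} is whether algebraic stability produces solutions, as it does in the Donaldson-Uhlenbeck-Yau theorem. Keller and Scarpa~\cite{KS} derived stability inequalities from a $Z$-positive solution in rank~$2$, and conjectured a converse~\cite[Conjecture~1.3]{KS}. In rank greater than one, the known existence results are of two kinds. Some are perturbative: they hold in the large volume limit for sufficiently smooth bundles~\cite{Leu,DMS}, or near a given solution~\cite{KS,Del}. The others use a symmetry group to reduce the equation to an algebraic problem~\cite{Cor,COS} or to a system on a curve~\cite{Pin20,Tak,CZ,LS}. In particular, Collins and Zhang~\cite{CZ} prove a non-perturbative correspondence for bundles of vortex type on the product of a curve with $\PP^1$.

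In this paper we obtain a correspondence for rank~$2$ bundles on arbitrary compact K\"ahler surfaces, without symmetry and without a small parameter. The solutions we construct are \emph{weak}: they are finite energy minimisers of the functional whose critical points solve~\eqref{eq:Z}, see Definition~\ref{def:weak}. We do not prove that they are smooth.

From now on $E$ has rank~$2$. The case $\alpha=0$ is the Hermite-Einstein problem~\cite[\S3.3]{KS}, and passing to $E^*$ changes the sign of $\alpha$, so we take $\alpha>0$. Set
\[
\theta=\frac{c_1(E)}{2}+\frac{[\beta]}{2\alpha},\qquad
\Delta=c_2(E)-\frac{c_1(E)^2}{4},\qquad
\eta=\Big(\frac{\beta}{2\alpha}\Big)^2-\frac{\gamma}{\alpha},
\]
so that $\int_X\eta=\theta^2-\Delta$. Our standing assumption is
\begin{equation}\label{eq:H}\tag{H}
\theta\text{ is a K\"ahler class},\qquad \eta>0,\qquad E\text{ is Mumford stable with respect to }\theta.
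\end{equation}
All three conditions are necessary for an indecomposable bundle to carry a $Z$-positive solution, by Lemma~\ref{lem:system}. For the dHYM equation, $\eta>0$ is automatic.

Let $\pi\colon\PP\to X$ be the bundle of rank~$1$ quotients of $E$, and let $\xi=c_1(\OO_\PP(1))-\frac12c_1(E)$. We omit pull-backs by $\pi$. The following conditions play the role of the supercritical phase condition anticipated in~\cite{KS}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The class $\theta+2\xi$ is K\"ahler on $\PP$.
\item\label{P2} $\theta^2>5\Delta$, and $\theta+\delta$ is K\"ahler for all $\delta\in H^{1,1}(X,\mathbb R)$ with $\delta.\theta=0$ and $-\delta^2\le5\Delta$.
\end{enumerate}
Both hold near the large volume limit. If $X$ has no curve of negative self-intersection, \ref{P2} is just the inequality $\theta^2>5\Delta$.

For a saturated rank~$1$ subsheaf $L\subset E$, let $D_L=c_1(L)-\frac12c_1(E)$, and let $\ell(L)=\Delta+D_L^2$ be the length of the scheme where $L\to E$ vanishes. The Mumford slopes satisfy $\mu_\theta(E)-\mu_\theta(L)=-\theta.D_L$.

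\begin{thm}\label{thm:main}
Assume \eqref{eq:H}, \ref{P1} and \ref{P2}. Then $E$ admits a weak $Z$-critical metric if and only if every saturated rank~$1$ subsheaf $L\subset E$ with $\mu_\theta(E)-\mu_\theta(L)\le\Delta/\sqrt3$ satisfies
\begin{equation}\label{eq:stab}
\mu_\theta(E)-\mu_\theta(L)>\frac{\sqrt3}{4}\,\ell(L).
\end{equation}
\end{thm}

The $Z$-stability inequality of~\cite{KS} for $L$ is $(\theta+D_L)^2<\theta^2-\Delta$, that is,
\begin{equation}\label{eq:Zstab}
\mu_\theta(E)-\mu_\theta(L)>\tfrac12\,\ell(L).
\end{equation}
It implies~\eqref{eq:stab}. So in this range the existence part of~\cite[Conjecture~1.3]{KS} holds for weak solutions, and only subsheaves of nearly maximal slope have to be tested.

Theorem~\ref{thm:main} follows from a result that does not need \ref{P2}. The map $L\to\OO_\PP(1)$ vanishes on a prime divisor $Y_L\subset\PP$ of class $\xi-D_L$. Its expected vanishing order in the class $\theta+\sqrt3\,\xi$ is
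\[
S(L)=\frac{1}{(\theta+\sqrt3\,\xi)^3}\int_0^\infty\vol\big(\theta+\sqrt3\,\xi-\nu Y_L\big)\,d\nu .
\]

\begin{thm}\label{thm:existence}
Assume \eqref{eq:H} and \ref{P1}.
\begin{enumerate}
\item $E$ admits a weak $Z$-critical metric if and only if the functional $\D$ of~\eqref{eq:D} is coercive. This condition depends only on $E$ and $\theta$.
\item If $S(L)<\sqrt3/2$ for all saturated rank~$1$ subsheaves $L\subset E$, then $\D$ is coercive.
\item If $\D$ is coercive, then $S(L)<\sqrt3/2$ whenever $\theta+\sqrt3\,D_L$ is K\"ahler.
\end{enumerate}
\end{thm}

The next statement explains in which sense weak metrics solve the equation.

\begin{thm}\label{thm:unique}
Assume \eqref{eq:H}. Up to scale, $E$ has at most one weak $Z$-critical metric. It is a limit of smooth metrics for which the left-hand side of~\eqref{eq:Z} is a multiple of $\id_E$ and tends weakly to zero. It satisfies the trace of~\eqref{eq:Z} in the sense of distributions. Every smooth $Z$-positive solution of~\eqref{eq:Z} is a weak $Z$-critical metric, so such solutions are unique up to scale.
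\end{thm}

Even in the large volume limit, existence was known only when the graded object of $E$ is locally free~\cite{Leu,DMS}. For weak solutions in rank~$2$ this hypothesis can be removed.

\begin{cor}\label{cor:Gieseker}
A Gieseker stable rank~$2$ bundle on a polarised surface admits a weak solution of the almost Hermite-Einstein equation for all sufficiently large values of the parameter $k$.
\end{cor}

The proofs rest on the observation that $\D$ is, up to a linear term, the Monge-Amp\`ere energy of the class $\theta+\sqrt3\,\xi$ on $\PP$. It is evaluated on weights that are Hermitian, but in general not plurisubharmonic. We pass from Hermitian to plurisubharmonic weights by an envelope, and back by a fibrewise extremal ellipsoid.

Several ingredients come from elsewhere. The reduction of~\eqref{eq:Z} to a coupled system is due to Pingali~\cite{Pin18,Pin20}. That system is close to the K\"ahler-Yang-Mills equations~\cite{AGG}, for which Pingali and Yao~\cite{PY} obtained uniqueness results from geodesic convexity. Proposition~\ref{prop:convex} and the uniqueness of smooth solutions are counterparts of their results, and the main contribution here is existence. Extremal ellipsoids are related to the Monge-Amp\`ere energy by Lempert~\cite{Lem}. Our use of destabilising rays follows Berman, Boucksom and Jonsson~\cite{BBJ} and Darvas and Zhang~\cite{DZ}.

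Section~\ref{sec:setup} introduces the functional and weak metrics. Section~\ref{sec:convex} proves convexity and Theorem~\ref{thm:unique}. Section~\ref{sec:stability} contains the proofs of Theorems~\ref{thm:existence} and~\ref{thm:main}. Section~\ref{sec:examples} gives two examples on $\PP^2$ and proves Corollary~\ref{cor:Gieseker}.

\section{The Z-critical equation in rank 2 and its energy}\label{sec:setup}

We use $dd^c=\frac{\I}{2\pi}\partial\bar\partial$, and $\log|z|^2$ has Lelong number $1$. We write $du\wedge d^cv$ for the $(1,1)$-part of this form, and $\|u\|_T^2=\int du\wedge d^cu\wedge T$. Let $\F^\circ(h)$ be the trace-free part of $\F(h)$, and set
\[
\Om(h)=\tfrac12\Tr\F(h)+\frac{\beta}{2\alpha}\in\theta,\qquad \Delta(h)=-\tfrac12\Tr\big(\F^\circ(h)^2\big).
\]
Then $\int\Delta(h)=\Delta$. With $G=\Om(h)\,\id+\F^\circ(h)$, the metric $h$ is \emph{$Z$-positive} if $\I\Tr(\zeta^*\wedge\zeta\wedge G+\zeta^*\wedge G\wedge\zeta)>0$ for all nonzero $\mathrm{End}(E)$-valued $(0,1)$-covectors $\zeta$, see~\cite[\S2.1]{KS}.

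\begin{lemma}\label{lem:system}
Equation~\eqref{eq:Z} is equivalent to
\begin{equation}\label{eq:system}
\Om(h)\wedge\F^\circ(h)=0,\qquad \Om(h)^2-\Delta(h)=\eta .
\end{equation}
If $\Om(h)>0$, the first equation implies $\Delta(h)\ge0$. A solution is $Z$-positive if and only if $\Om(h)>0$ and $\eta>0$.
\end{lemma}
\begin{proof}
In a unitary frame write $\F^\circ=\sum_aF^a\sigma_a$, where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. They anticommute, so $(\F^\circ)^2=\sum(F^a)^2\,\id=-\Delta(h)\,\id$. Since~\eqref{eq:Z} says $G^2=\eta\,\id$, we get~\eqref{eq:system}.

For $\zeta=\zeta^0\id+\sum\zeta^a\sigma_a$, the form defining $Z$-positivity is four times
\[
\sum_{a=0}^3\I\,\bar\zeta^a\wedge\zeta^a\wedge\Om+2\operatorname{Re}\sum_{a=1}^3\I\,\bar\zeta^a\wedge\zeta^0\wedge F^a .
\]
Its positivity forces $\Om>0$. If $\Om>0$ and $\Om\wedge F^a=0$, then $F^a$ has eigenvalues $\pm m_a$ with respect to $\Om$, and $\Delta(h)=\sum m_a^2\,\Om^2$. Minimising over $\zeta^1,\zeta^2,\zeta^3$ shows that the form is positive exactly when $\sum m_a^2<1$.
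\end{proof}

\subsection{Donaldson's functional}

Assume \eqref{eq:H}. Fix a K\"ahler form $\Om_0\in\theta$, let $\Om_\vp=\Om_0+dd^c\vp$, and let $\K$ be the set of smooth $\vp$ with $\Om_\vp>0$. By~\cite{Don85,UY} and a conformal change, there is a metric $H_0$ with $\Om(H_0)=\Om_0$ and $\Om_0\wedge\F^\circ(H_0)=0$. Let $\Herm$ be the set of smooth metrics with the same determinant as $H_0$. Every metric is uniquely of the form $h=\e^{-\vp}H$ with $H\in\Herm$, and then $\Om(h)=\Om_\vp$. For $\vp\in\K$, let $H_\vp\in\Herm$ be the unique metric with $\Om_\vp\wedge\F^\circ(H_\vp)=0$.

For $K,H\in\Herm$ write $H=K\e^s$, where $s$ has eigenvalues $\pm\lambda$ and $\lambda\ge0$. On each fibre, $\lambda=\lambda(K,H)$ is a multiple of the distance in hyperbolic $3$-space. Where $\lambda>0$, write $s=\lambda n$ and $n=\pi_+-\pi_-$, with $\pi_\pm$ the eigenprojections. Set
\[
A_\pm=\pi_\pm(\bar\partial\pi_\mp)\pi_\mp,\qquad a_\pm=\tfrac{\I}{2\pi}\Tr(A_\pm^*\wedge A_\pm)\ge0,\qquad g(x)=\e^x-1-x .
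\]
The forms
\begin{equation}\label{eq:B}
\Psi_K(s)=d\lambda\wedge d^c\lambda+g(2\lambda)\,a_++g(-2\lambda)\,a_-,\qquad B_K(s)=\Tr\big(s\,\F^\circ(K)\big)+\Psi_K(s)
\end{equation}
extend smoothly to $X$. Indeed, $\Psi_K(s)\ge0$ is quadratic in $\bar\partial s$, with coefficients smooth in $s$. The integral $\int B_K(s)\wedge\Om$ is Donaldson's functional for the K\"ahler form $\Om$, in the form given in~\cite{Don87,Sim}. When $K=H_0$ we write $B(H)$, $\Psi(H)$ and $\lambda(H)$. The form $B(H)$ is a Bott-Chern form: $dd^cB(H)=\Delta(H)-\Delta(H_0)$.

For $H\in\Herm$ and any $\Om_0$-plurisubharmonic (psh) function $\vp$, define
\begin{equation}\label{eq:Y}
\Y(\vp,H)=\int\vp\,\Delta(H_0)+\int B(H)\wedge\Om_\vp=\int\Psi(H)\wedge\Om_0+\int\vp\,\Delta(H).
\end{equation}
The cocycle property of Donaldson's functional reads
\begin{equation}\label{eq:cocycle}
\Y(\vp,K\e^s)=\Y(\vp,K)+\int B_K(s)\wedge\Om_\vp .
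\end{equation}
In particular $r\mapsto\Y(\vp,K\e^{rs})$ is convex, and $H_\vp$ minimises $\Y(\vp,\cdot)$ when $\vp\in\K$.

\begin{lemma}\label{lem:Sobolev}
If $H=H_0\e^s$ satisfies $\Y(0,H)\le A$, then $\|\lambda(H)\|_{W^{1,2}}+\|s\|_{W^{1,8/5}}\le C(A)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:Y}, $\Psi(H)$ is bounded in $L^1$, so $d\lambda$ is bounded in $L^2$. The trace-free endomorphism $u=(1+\lambda^2)^{-1/4}s$ satisfies $|\bar\partial u|^2\le C|\Psi(H)|$. As $E$ is simple, $\|u\|_{L^2}\le C\|\bar\partial u\|_{L^2}$. This bounds $\lambda$ in $L^1$, hence in $W^{1,2}$ and in $L^4$. Finally $|\bar\partial s|^2\le C(1+\lambda)|\Psi(H)|$ and $s$ is self-adjoint, so H\"older's inequality gives the last bound.
\end{proof}

We will truncate metrics as follows. For $R\ge1$, let $\chi_R$ be a smooth concave function, equal to $x$ for $x\le R$ and constant for $x\ge R+1$. For $H=H_0\e^{\lambda n}$ set
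\[
H^R=H_0\e^{\chi_R(\lambda)n}\in\Herm,\qquad \lambda_R=\lambda-\chi_R(\lambda).
\]
Since $1-\chi_R'^2\ge(1-\chi_R')^2$ and $g$ is convex,
\begin{equation}\label{eq:trunc}
\begin{split}
B(H)-B(H^R)&\ge d\lambda_R\wedge d^c\lambda_R+\lambda_R\Big[\Tr\big(n\F^\circ(H_0)\big)+2(\e^{2R}-1)a_++2(1-\e^{-2R})a_-\Big]\\
&\ge d\lambda_R\wedge d^c\lambda_R-C\lambda_R\,\Om_0 .
\end{split}
\end{equation}

\subsection{Weak Z-critical metrics}

Let $\E(\vp)=\frac13\sum_{k=0}^2\int\vp\,\Om_0^k\wedge\Om_\vp^{2-k}$ be the Monge-Amp\`ere energy, and let $(\E^1,d_1)$ be the space of $\Om_0$-psh functions of finite energy. A path $u_r$ is a \emph{subgeodesic} if $u_{\operatorname{Re}z}(x)$ is $\Om_0$-psh in $(x,z)$. The \emph{geodesic} between two potentials is the largest subgeodesic whose limits at the endpoints lie below them. We use the following facts, for which we refer to~\cite{GZ,Che,Dar15,Dar17,BDL,BBGZ,BBEGZ}. The first also holds for K\"ahler classes on $\PP$.
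\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} Elements of $\E^1$ have zero Lelong numbers, lie in $W^{1,2}$, and are decreasing limits of elements of $\K$. The energy is increasing, concave, upper semicontinuous for the $L^1$ topology, and affine along geodesics. The geodesic between $u_0,u_1\in\K$ is $C^1$, and $\E(u_1)-\E(u_0)=\int\dot u_0\,\Om_{u_0}^2$.
\item\label{E2} The metric $d_1$ is complete and convex along pairs of geodesics. If $u\le v$ then $d_1(u,v)=\E(v)-\E(u)$, and in general $\int|u-v|\,\Om_u^2\le Cd_1(u,v)$. Convergence for $d_1$ is equivalent to convergence in $L^1$ together with convergence of $\E$. The subspace $\E^2$, which contains the bounded potentials, has a complete CAT(0) metric $d_2\ge C^{-1}d_1$ with the same geodesics.
\item\label{E3} The functional $I(u,v)=\int(u-v)(\Om_v^2-\Om_u^2)$ satisfies the triangle inequality up to a multiplicative constant. For $u,v,w$ in a $d_1$-bounded set,
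\[
\int|w|\,\Om_u\wedge\Om_v\le C,\qquad \Big|\int w\,(\Om_u^2-\Om_v^2)\Big|\le C\,I(u,v)^{1/2}.
\]
\end{enumerate}
For $\vp\in\E^1$ we define
\begin{equation}\label{eq:D}
\Y(\vp)=\inf_{H\in\Herm}\Y(\vp,H),\qquad \D(\vp)=\Y(\vp)-\E(\vp)+\int\vp\,\eta .
\end{equation}
Adding a constant to $\vp$ does not change $\D$. For $\vp\in\K$ and any $\psi$,
\begin{equation}\label{eq:concave}
\Y(\psi)\le\Y(\psi,H_\vp)=\Y(\vp)+\int(\psi-\vp)\,\Delta(H_\vp).
\end{equation}
Here $\Delta(H_\vp)\ge0$, and $\Y$ is upper semicontinuous as an infimum of continuous functions. It follows that $\Y$ is increasing and continuous along decreasing sequences. In particular $\D$ has the same infimum on $\K$ and on $\E^1$.

We call $\vp$ \emph{normalised} if $\int\vp\,\eta=0$. We call $\D$ \emph{coercive} if $\D\ge-\eps\E-C$ on normalised potentials, for some $\eps>0$. This does not depend on the volume form $\eta$ of given mass, since $\int(\vp-\sup\vp)\,\eta$ is bounded. A \emph{minimising sequence} is a sequence of normalised $\vp_j\in\K$ with $\D(\vp_j)\to\inf\D$.

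\begin{definition}\label{def:weak}
A \emph{weak $Z$-critical metric} is a positive constant multiple of a singular Hermitian metric $\e^{-\vp}H$ such that, for some minimising sequence, $\vp_j\to\vp$ in $(\E^1,d_1)$ and $H_{\vp_j}\to H$ in measure.
\end{definition}

We will see in Section~\ref{sec:consequences} that such a metric exists exactly when $\D$ attains its infimum on $\E^1$.

\section{The Monge-Amp\`ere energy of the projective bundle}\label{sec:convex}

A point of $\PP_x$ is a line $[v]\subset E_x^*$. For $H\in\Herm$ let $\phi_H([v])=\log(|v|^2_{H^*}/|v|^2_{H_0^*})$. The curvature form $\xi_H\in\xi$ induced by $H$ satisfies $\xi_H=\xi_{H_0}+dd^c\phi_H$. A $K$-unitary frame identifies $\PP_x$ with the unit sphere $\{p\in\mathbb R^3:|p|=1\}$. If $s=\lambda\sum n_a\sigma_a$ and $\F^\circ(K)=\sum F^a\sigma_a$, then
\begin{equation}\label{eq:fibre}
\phi_{K\e^s}-\phi_K=\log\big(\cosh\lambda-(p\cdot n)\sinh\lambda\big),\qquad \xi_K=\omega_K+p\cdot F.
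\end{equation}
Here $\omega_K\ge0$ is the round form of area $1$ on the fibres, extended by zero on the horizontal distribution of $K$.

For $t>0$ let $\Theta_t=\Om_0+t\,\xi_{H_0}$. Let $\E_t$ be the Monge-Amp\`ere energy on $\PP$, normalised so that $\E_t(0)=0$ and its differential at $\phi$ is $\frac1{3t}(\Theta_t+dd^c\phi)^3$. It is defined on all smooth functions and on all bounded quasi-psh functions.

\begin{lemma}\label{lem:energy}
For $\vp$ smooth and $H\in\Herm$ we have $\E_t(\vp+t\phi_H)=\E(\vp)-\frac{t^2}{3}\Y(\vp,H)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:fibre}, the differential of $\E_t$ at $\vp+t\phi_H$ is the measure
\begin{equation}\label{eq:measure}
(\Om_\vp+t\,p\cdot F)^2\wedge\omega_H .
\end{equation}
A variation $(\dot\vp,\dot s)$ changes the weight by $\dot\vp-t\,p\cdot\dot s$. On the sphere, odd functions have mean zero and $p_ap_b$ has mean $\delta_{ab}/3$. So the variation of the left-hand side is
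\[
\int\dot\vp\,\Big(\Om_\vp^2-\frac{t^2}{3}\Delta(H)\Big)-\frac{t^2}{3}\int\Tr\big(\dot s\,\F^\circ(H)\big)\wedge\Om_\vp .
\]
This is also the variation of the right-hand side, and both sides vanish at $(0,H_0)$.
\end{proof}

For a function $\phi$ on $\PP$ that is bounded above, define a function on $X$ by
\[
\J_t\phi(x)=\inf_{H_x}\ \sup_{\PP_x}\,(\phi-t\phi_{H_x}),
\]
where $H_x$ runs over the metrics on $E_x$ with the determinant of $H_0$. It measures the volume of the largest Hermitian ellipsoid inside the unit ball of the Finsler metric defined by $\phi$. The operator $\J_t$ is increasing and commutes with adding constants. By~\eqref{eq:fibre}, $\J_t(\vp+t\phi_H)=\vp$. The next lemma is a case of the minimum principle of Kiselman and Loeb~\cite{Loe}.

\begin{lemma}\label{lem:psh}
If $\phi$ is $\Theta_t$-psh, then $\J_t\phi$ is $\Om_0$-psh or identically $-\infty$. Moreover $\J_t$ sends bounded subgeodesics to subgeodesics.
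\end{lemma}
\begin{proof}
Over a small ball $U$, choose a holomorphic frame and a potential $f$ for $\Om_0$. Then $\phi$ corresponds to a logarithmically homogeneous psh function $\tilde\phi$ on $U\times(\mathbb C^2\setminus0)$, and
\[
f+\J_t\phi=\inf_{A\in SL_2(\mathbb C)}\Phi(\cdot,A),\qquad \Phi(x,A)=\sup_{|v|=1}\tilde\phi(x,Av).
\]
The function $\Phi$ is psh and depends on $A$ only through $AA^*$. The infimum is upper semicontinuous. Its mean over the boundary of an analytic disc $x(z)$ is the infimum of the means of $\Phi(x(z),A(z))$ over smooth loops $A$. By the Wiener-Masani factorisation theorem, each loop can be replaced, without changing $AA^*$, by the boundary value of a holomorphic map to $SL_2(\mathbb C)$. The submean inequality follows. For subgeodesics, apply the same argument on the product of $X$ with a strip.
\end{proof}

\begin{prop}\label{prop:convex}
The functional $\Y$ is bounded on bounded subsets of $\E^1$ and convex along geodesics. If $u_r$ is the geodesic between $u_0,u_1\in\K$, then
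\begin{equation}\label{eq:tangent}
\Y(u_1)\ge\Y(u_0)+\int\dot u_0\,\Delta(H_{u_0}).
\end{equation}
\end{prop}
\begin{proof}
Let $u_0\in\K$ and $H=H_{u_0}$, and take $t$ so small that $\Om_{u_0}+t\xi_H$ is K\"ahler. Let $u_r$ be the geodesic from $u_0$ to a continuous potential $u_1$. We claim that every bounded $\Theta_t$-psh function $\phi$ with $\J_t\phi\le u_1$ satisfies
\begin{equation}\label{eq:key}
\E_t(\phi)\le\E(u_1)-\frac{t^2}{3}\Big(\Y(u_0)+\int\dot u_0\,\Delta(H)\Big).
\end{equation}
Let $\phi_r$ be the geodesic on $\PP$ from $\phi_0=u_0+t\phi_H$ to $\phi$. Then $|\phi_r-\phi_0|\le Cr$, and $\J_t\phi_r\le u_r$ by Lemma~\ref{lem:psh}. On each fibre, $\sup(\phi_r-t\phi_K)\ge u_0+t\lambda(H,K)-Cr$. So the infimum defining $\J_t\phi_r$ is attained at some $K$ with $t\lambda(H,K)\le2Cr$, and
\[
\phi_r-\phi_0\le u_r-u_0+t(\phi_K-\phi_H).
\]
By~\eqref{eq:fibre}, the last term is an odd function of $p$ plus a uniform $O(r^2)$. The positive measure~\eqref{eq:measure} at $\phi_0$ is even in $p$, because $\Om_{u_0}\wedge F^a=0$. Since $\E_t$ is concave, and affine along $\phi_r$, we get
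\[
r\big(\E_t(\phi)-\E_t(\phi_0)\big)\le\int(u_r-u_0)\Big(\Om_{u_0}^2-\frac{t^2}{3}\Delta(H)\Big)+O(r^2).
\]
The identity $\int\dot u_0\,\Om_{u_0}^2=\E(u_1)-\E(u_0)$ extends to continuous $u_1$, because $\dot u_0$ is a $1$-Lipschitz function of $u_1$ for the uniform norm. Dividing by $r$ and letting $r\to0$ gives~\eqref{eq:key}.

For $u_1\in\K$ and $t$ small, the choice $\phi=u_1+t\phi_{H_{u_1}}$ gives~\eqref{eq:tangent}. With $u_0=0$ and $u_1\le0$, this yields $C\E(u_1)\le\Y(u_1)\le0$, and boundedness follows.

Now let $\vp_r$ be the geodesic between $\vp_0,\vp_1\in\K$. Fix $r$, and choose $u_0\in\K$ with $|u_0-\vp_r|\le\eps$. For $t$ small, let $\phi_r$ be the geodesic between the two weights $\vp_i+t\phi_{H_{\vp_i}}$. Then $\J_t\phi_r\le\vp_r$, so~\eqref{eq:key} applies to $\phi=\phi_r$ and $u_1=\vp_r$, with $|\dot u_0|\le\eps$. As $\E_t(\phi_r)$ and $\E(\vp_r)$ are affine in $r$, Lemma~\ref{lem:energy} gives
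\[
(1-r)\Y(\vp_0)+r\Y(\vp_1)\ge\Y(u_0)-\eps\Delta\ge\Y(\vp_r)-2\eps\Delta .
\]
Let $\eps\to0$. The case of general endpoints follows by decreasing approximation.
\end{proof}

\subsection{Consequences of convexity}\label{sec:consequences}

Geodesics are pointwise convex in $r$, so $\D$ is convex along them too.

\begin{lemma}\label{lem:minseq}
Suppose that $\inf\D>-\infty$. Let $\vp_j$ be a minimising sequence, and let $H_j=H_{\vp_j}$.
\begin{enumerate}
\item The $\vp_j$ converge in $L^1$, and the limit does not depend on the sequence.
\item If the sequence is $d_1$-bounded, then $\int\psi\,\big(\eta+\Delta(H_j)-\Om_{\vp_j}^2\big)\to0$, uniformly for $\psi$ in bounded subsets of $\E^1$.
\item If $\vp_j\to\vp$ for $d_1$, then $\vp$ minimises $\D$, and for every $\psi\in\E^1$
\begin{equation}\label{eq:m}
\Y(\psi,H_j)\longrightarrow m(\psi):=\Y(\vp)+\int(\psi-\vp)(\Om_\vp^2-\eta).
\end{equation}
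\end{enumerate}
\end{lemma}
\begin{proof}
Normalised potentials form a compact subset of $L^1$. Suppose that $\vp_j\to\vp$ and $\psi_j\to\psi$ in $L^1$ are minimising, and let $u_{j,r}$ be the geodesic from $\vp_j$ to $\psi_j$. Convexity of $\Y-\E$ gives
\[
0\le\int\big((1-r)\vp_j+r\psi_j-u_{j,r}\big)\,\eta\le(1-r)\D(\vp_j)+r\D(\psi_j)-\inf\D\longrightarrow0 .
\]
So $(1-r)\vp+r\psi$ is a subgeodesic. The $dz\wedge d\bar z$ coefficient of the associated positive current vanishes, hence so do the mixed coefficients. Thus $\psi-\vp$ is constant, and the normalisation gives $\psi=\vp$.

For the second part, Yau's theorem~\cite{Yau} gives a normalised $\vp_j'\in\K$ with $\Om_{\vp_j'}^2=\eta+\Delta(H_j)$. By~\eqref{eq:concave} and integration by parts,
\[
\D(\vp_j')-\D(\vp_j)\le\int(\vp'_j-\vp_j)\,\Om_{\vp'_j}^2-\E(\vp_j')+\E(\vp_j)\le-\tfrac13I(\vp_j,\vp_j').
\]
Hence $I(\vp_j,\vp_j')\to0$. By \ref{E3} the $\vp_j'$ are bounded, and the assertion follows.

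For the last part, \ref{E2}, \ref{E3} and the second part give
\[
\int(\psi-\vp_j)\,\Delta(H_j)\longrightarrow\int(\psi-\vp)(\Om_\vp^2-\eta).
\]
Taking $\psi=\vp$ and using~\eqref{eq:concave}, we get $\D(\vp)\le\lim\D(\vp_j)$. So $\vp$ is a minimiser and $\Y(\vp_j)\to\Y(\vp)$. Now~\eqref{eq:m} follows from the equality in~\eqref{eq:concave}.
\end{proof}

Conversely, by decreasing approximation, every normalised minimiser is the $d_1$-limit of a minimising sequence. Note also that~\eqref{eq:B} defines $B(H)$ almost everywhere for any $H=H_0\e^s$ with $s\in W^{1,1}$.

\begin{prop}\label{prop:limit}
Let $\vp_j\to\vp$ be a $d_1$-convergent minimising sequence. Then $H_j=H_{\vp_j}$ converges in measure to a metric $H=H_0\e^s$ that does not depend on the sequence. Moreover $s\in W^{1,8/5}$, $B(H)\in L^1$, and
\begin{equation}\label{eq:distr}
\Om_\vp^2-\big(\Delta(H_0)+dd^cB(H)\big)=\eta
\end{equation}
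in the sense of distributions.
\end{prop}
\begin{proof}
For $\psi\in\K$, $K\in\Herm$ and $0<\delta\le1$, we have
\begin{equation}\label{eq:lower}
\Y(\vp,K)\le\Y(\vp)+\delta\quad\Longrightarrow\quad\Y(\psi,K)\ge m(\psi)-C_\psi\sqrt\delta .
\end{equation}
This follows by taking $\eps=\sqrt\delta$ in
\[
0\le\D\big((1-\eps)\vp+\eps\psi\big)-\D(\vp)\le\delta+\eps\big(\Y(\psi,K)-m(\psi)\big)+C_\psi\eps^2 .
\]

\emph{Convergence.} Let $H'_j=H_j\e^{s_j}$ be any other sequence satisfying~\eqref{eq:m}. Fix $N>0$, and let $M_j=H_j\e^{s_j/2}$ and $K_j^\pm=H_j\e^{\pm N\tanh s_j}$. From~\eqref{eq:B},
\begin{equation}\label{eq:gap}
\Psi_K(s)-2\Psi_K(s/2)=\tfrac12d\lambda\wedge d^c\lambda+(\e^\lambda-1)^2a_++(\e^{-\lambda}-1)^2a_- ,
\end{equation}
and this dominates $c_N\Psi_K(\pm N\tanh s)$ for some $c_N>0$. So~\eqref{eq:cocycle} gives, for any $u\in\E^1$,
\[
0\le\Y(u,K_j^+)+\Y(u,K_j^-)-2\Y(u,H_j)\le C_N\big(\Y(u,H_j)+\Y(u,H_j')-2\Y(u,M_j)\big).
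\]
Take first $u=\vp$. Since $\Y(\vp,\cdot)\ge m(\vp)$, the values of $\Y(\vp,\cdot)$ at $M_j$ and $K^\pm_j$ tend to $m(\vp)$. By~\eqref{eq:lower}, the values of $\Y(0,\cdot)$ at these metrics have lower limit at least $m(0)$. The case $u=0$ then shows that $\Y(0,K_j^+)\to m(0)$. By Lemma~\ref{lem:Sobolev} and the triangle inequality,
\[
\limsup_j\ N\int\tanh\lambda(H_j,H_j')\,\Om_0^2\le\limsup_j\int\big(\lambda(H_j)+\lambda(K_j^+)\big)\Om_0^2\le C,
\]
with $C$ independent of $N$. Hence $\lambda(H_j,H_j')\to0$ in measure. So $H_j$ is Cauchy in measure, and its limit $H$ is independent of the sequence. Lemma~\ref{lem:Sobolev} gives $s\in W^{1,8/5}$.

\emph{The equation.} We may assume that $H_j\to H$ almost everywhere. Fix $\psi\in\K$, and let $u$ be one of $0,\psi,\vp$. By~\eqref{eq:trunc} applied to $H_j$,
\[
\Y(u,H_j^R)-\Y(u,H_j)\le C\int\lambda_R\,\Om_0\wedge\Om_u=C\int\lambda_R\,\Om_0^2-C\int d\lambda_R\wedge d^cu\wedge\Om_0\le\eps_R .
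\]
Here $\eps_R\to0$ as $R\to\infty$, independently of $j$. Indeed $u\in W^{1,2}$, while $\lambda_R$ is bounded in $W^{1,2}$ and is supported on a set of measure at most $C/R$.

Let $\mathcal C_i\subset\Herm$ be the smallest set that contains $H_j^R$ for $j\ge i$ and is closed under taking midpoints. Choose $K_i\in\mathcal C_i$ minimising $\Y(0,\cdot)$ on $\mathcal C_i$ up to $1/i$. Hyperbolic balls are convex, so the $K_i$ are uniformly bounded and converge to $H^R$ almost everywhere. Convexity of $\Y(u,\cdot)$ gives $\limsup\Y(u,K_i)\le m(u)+\eps_R$.

The infima of $\Y(0,\cdot)$ on $\mathcal C_i$ increase to a finite limit. So if $K_l=K_i\e^{s_{il}}$, the integral of~\eqref{eq:gap} for $s_{il}$ against $\Om_0$ tends to zero as $i,l\to\infty$. As $s_{il}$ is bounded, $\|\bar\partial s_{il}\|_{L^2}\to0$. Thus the Chern connections of the $K_i$ are Cauchy in $L^2$. It follows that $K_i\to H^R$ in $W^{1,2}$, and $B(K_i)\to B(H^R)$ in $L^1$. Together with~\eqref{eq:lower}, this gives
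\[
m(\psi)-C_\psi\sqrt{\eps_R}\le\int\psi\,\Delta(H_0)+\int B(H^R)\wedge\Om_\psi\le m(\psi)+\eps_R .
\]
We have $0\le\Psi(H^R)\le\Psi(H)$, with equality on the right where $\lambda(H)<R$. Letting $R\to\infty$ shows that $B(H)\in L^1$, and that $\int\psi\,\Delta(H_0)+\int B(H)\wedge\Om_\psi=m(\psi)$ for all $\psi\in\K$. Subtracting the case $\psi=0$ gives~\eqref{eq:distr}.
\end{proof}

Equation~\eqref{eq:distr} is the weak form of the second equation in~\eqref{eq:system}. The first equation holds in the variational sense: by~\eqref{eq:m} with $\psi=\vp$, the metric $H$ is the limit of a minimising sequence for Donaldson's functional with respect to the current $\Om_\vp$.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Uniqueness and the trace equation follow from Lemma~\ref{lem:minseq} and Proposition~\ref{prop:limit}. For $h_j=\e^{-\vp_j}H_j$, the left-hand side of~\eqref{eq:Z} is $\alpha(\Om_{\vp_j}^2-\Delta(H_j)-\eta)\,\id_E$. It tends weakly to zero by Lemma~\ref{lem:minseq}.

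By Lemma~\ref{lem:system}, a smooth $Z$-positive solution has the form $\e^{-u_0}H_{u_0}$, with $u_0\in\K$ and $\Om_{u_0}^2-\Delta(H_{u_0})=\eta$. For any $u_1\in\K$, inequality~\eqref{eq:tangent} gives
\[
\D(u_1)-\D(u_0)\ge\int(u_1-u_0-\dot u_0)\,\eta\ge0 .
\]
So, after normalising, the constant sequence $u_0$ is minimising.
\end{proof}

\section{Stability and existence of weak Z-critical metrics}\label{sec:stability}

In this section we assume \eqref{eq:H} and \ref{P1}. Then $\theta+t\xi$ is K\"ahler for $0<t\le2$.

\subsection{Stability implies coercivity}

By Lemma~\ref{lem:energy}, for $\vp\in\K$ we have
\[
\D(\vp)=\int\vp\,\eta-\E_{\sqrt3}\big(\vp+\sqrt3\,\phi_{H_\vp}\big).
\]
The weight in this formula need not be psh. We show that replacing it by its envelope, the largest $\Theta_t$-psh function below it, does not decrease the energy. This is an analogue of a holomorphic Morse inequality, and it uses the Hermite-Einstein equation.

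\begin{lemma}\label{lem:Morse}
Let $0<t\le2$, $\vp\in\K$ and $\phi=\vp+t\phi_{H_\vp}$. Then $\E_t(\env\phi)\ge\E_t(\phi)$.
\end{lemma}
\begin{proof}
Write $\Om=\Om_\vp$, $H=H_\vp$, and $A_r=(1+r)\Om+t\xi_H$ for $r\ge0$. Let $v_r$ be the largest non-positive $A_r$-psh function, and let $Q_r=A_r+dd^cv_r$. Then $v_r$ is bounded and increasing in $r$, and $Q_r^3$ is carried by $\{v_r=0\}$. Also $v_0=\env\phi-\phi$, and $v_r=0$ for $r$ large. Set
\[
e(r,v)=\int_0^1\!\int_\PP v\,(A_r+\tau\,dd^cv)^3\,d\tau .
\]
We must prove that $e(0,v_0)\ge0$. It is enough to show that $e(r,v_r)$ is non-increasing in $r$.

By~\eqref{eq:fibre} and the Hermite-Einstein equation, $\Om\wedge A_r=\Om\wedge A_r'$ for the semipositive form $A_r'=(1+r)\Om+t\omega_H$. Integrating by parts,
\begin{equation}\label{eq:der}
\frac{\partial e}{\partial r}(r,v_r)=3\int v_r\,\Om\wedge A_r^2-\int dv_r\wedge d^cv_r\wedge\Om\wedge(2A_r+Q_r)\le0 .
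\end{equation}
Choose a smooth $f\le0$ and $c>0$ with $A_0+dd^cf\ge c\,\Om$. For $0<\eps<c$, the function $(1-\eps/c)v_{r+\eps}+(\eps/c)f$ is $A_r$-psh. Hence $0\le v_{r+\eps}-v_r\le C\eps$, and this difference vanishes on $\{v_r=0\}$. By concavity of the energy,
\[
e(r+\eps,v_{r+\eps})-e(r+\eps,v_r)\le\int(v_{r+\eps}-v_r)(Q_r+\eps\Om)^3\le C\eps^2 .
\]
With~\eqref{eq:der}, this gives $e(r+\eps,v_{r+\eps})\le e(r,v_r)+C\eps^2$, locally uniformly in $r$. The monotonicity follows.
\end{proof}

The next lemma produces the destabilising subsheaf.

\begin{lemma}\label{lem:Lelong}
Let $\phi$ be $\Theta_t$-psh.
\begin{enumerate}
\item Suppose that $\phi$ has zero Lelong numbers. Then $\J_t\phi\not\equiv-\infty$, and $\J_t\phi_j\to\J_t\phi$ in $L^1$ for any $\Theta_t$-psh functions $\phi_j$ converging to $\phi$ in $L^1$.
\item Suppose that $\J_t\phi\equiv-\infty$. Then the set $\Sigma$ where the Lelong number of $\phi$ is at least $t/2$ has exactly one irreducible component dominating $X$. This component is $Y_L$ for a saturated rank~$1$ subsheaf $L\subset E$.
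\end{enumerate}
\end{lemma}
\begin{proof}
The set $\Sigma$ is analytic by Siu's theorem, and $\e^{-2\phi/t}$ is locally integrable outside $\Sigma$ by Skoda's theorem. For almost every $x$, the current $\Theta_t+dd^c\phi$ restricts to a measure $\mu_x$ of mass $t$ on $\PP_x$. Lelong numbers do not decrease under restriction. So by Fubini's theorem, for almost every $x$ the atoms of $\mu_x$ of mass at least $t/2$ are exactly the points of $\Sigma\cap\PP_x$.

Suppose that $\mu_x$ has no such atom, and that $\phi_j\to\phi$ in $L^1(\PP_x)$. There is $m<t/2$ such that all discs of some fixed radius have mass at most $m$, both for $\phi$ and for $\phi_j$ with $j$ large. Let $H$ be a metric on $E_x$ at distance $\lambda$ from $H_0$. In a suitable unitary coordinate,
\[
\phi_H=\log\frac{\e^{-\lambda}+\e^\lambda|z|^2}{1+|z|^2}.
\]
On the circle $|z|=\e^{-\lambda}$ this is at most $\log2-\lambda$. By Jensen's formula, the mean of $\phi_j$ on that circle is at least $-2m\lambda-C$. Hence
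\[
\sup_{\PP_x}(\phi_j-t\phi_H)\ge(t-2m)\lambda-C,
\]
and the same holds for $\phi$. So the infima defining $\J_t$ can be taken over a fixed compact set. Thus $\J_t\phi(x)$ is finite, and $\J_t\phi_j(x)\to\J_t\phi(x)$ by Hartogs' lemma. This proves the first part, because a subsequence of $\phi_j$ converges on almost every fibre, and for $\Om_0$-psh functions almost everywhere convergence implies convergence in $L^1$.

Suppose next that $\mu_x$ has two such atoms. In the notation of Lemma~\ref{lem:psh}, $\tilde\phi(x,\cdot)=\frac t2\log|q|^2$ for a nondegenerate quadratic form $q$. The $SL_2(\mathbb C)$-orbit of $q$ has constant discriminant, so it stays away from $0$, and $\J_t\phi(x)$ is again finite.

Therefore, if $\J_t\phi\equiv-\infty$, then $\Sigma$ meets almost every fibre in exactly one point. It has a single dominating component $Y$, which is a prime divisor of degree $1$ over $X$. So $\OO(Y)=\OO_\PP(1)\otimes L^{-1}$ for a line bundle $L$ on $X$. The corresponding map $L\to E$ vanishes on no curve, because $Y$ is prime.
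\end{proof}

For the rest of this section let $t=\sqrt3$ and $V=\int\eta=(\theta+t\xi)^3/3t$. Fix a K\"ahler form $\hat\omega=\Theta_t+dd^c\rho$. For $\hat\omega$-psh functions $\psi$ put
\[
\mathsf E(\psi)=\frac{\E_t(\rho+\psi)-\E_t(\rho)}{V},\qquad \mathsf L(\psi)=\frac1V\int_X\J_t(\rho+\psi)\,\eta .
\]
Then $\mathsf E$ is the volume-normalised energy of $\hat\omega$, and $\mathsf L$ is convex along bounded geodesics by Lemma~\ref{lem:psh}.

Given $L$ and $\nu\ge0$, let $G_\nu$ be the largest non-positive $\hat\omega$-psh function with Lelong number at least $\nu$ along $Y_L$, or $-\infty$ if there is none. By the correspondence of Ross and Witt Nystr\"om~\cite{RWN}, in the form of~\cite[\S\S3--4]{DZ}, the Legendre transform of $G_\nu$ is a geodesic ray with energy
\begin{equation}\label{eq:RWN}
\mathsf E\Big(\sup_{\nu\ge0}\,(G_\nu+r\nu)\Big)=r\,S(L)\qquad(r>0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:existence}, part 2]
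We first show that there are $\eps>0$ and $C$ such that
\begin{equation}\label{eq:MT}
\mathsf L(\psi)\ge(1-\eps)\,\mathsf E(\psi)-C\qquad\text{for all bounded $\hat\omega$-psh $\psi$ with }\sup\psi=0 .
\end{equation}
Otherwise there are such functions $\psi_j$ with $\mathsf L(\psi_j)\le(1-1/j)\mathsf E(\psi_j)-j$. By compactness and Lemma~\ref{lem:Lelong}, $\mathsf E(\psi_j)\to-\infty$. Let $\psi_{j,r}$ be the geodesic from $0$ to $\psi_j$, parametrised so that $\mathsf E(\psi_{j,r})=-r$. Then $\sup\psi_{j,r}=0$, and $\mathsf L(\psi_{j,r})\le C-(1-1/j)r$ by convexity. A subsequence converges, in $L^1$ for every $r>0$, to a subgeodesic ray $\psi_r$. By \ref{E1} and Lemma~\ref{lem:Lelong},
\begin{equation}\label{eq:ray}
\sup\psi_r=0,\qquad\mathsf E(\psi_r)\ge-r,\qquad\mathsf L(\psi_r)\le C-r .
\end{equation}
The ray is convex and bounded above, so it decreases in $r$ to an $\hat\omega$-psh function. By Kiselman's principle, the functions $\hat\psi_\tau=\inf_{r>0}(\psi_r-r\tau)$ are $\hat\omega$-psh for $\tau\le0$. They are non-positive, concave and non-increasing in $\tau$. Moreover $\psi_r=\sup_{\tau\le0}(\hat\psi_\tau+r\tau)$ almost everywhere.

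For $\tau>-1$ we have $\mathsf L(\hat\psi_\tau)\le C-r(1+\tau)$ for all $r$, so $\J_t(\rho+\hat\psi_\tau)\equiv-\infty$. Lemma~\ref{lem:Lelong} gives a divisor $Y_L$. It is independent of $\tau$, since the sets $\Sigma$ are nested. The generic Lelong number $\nu(\tau)$ of $\hat\psi_\tau$ along $Y_L$ is convex and non-decreasing, and it is at least $t/2$ for $\tau>-1$. So there is $c\ge0$ with
\[
\nu(\tau)\ge t/2+c(\tau+1)\qquad\text{for all }\tau\le0 .
\]
If $c=0$, then $\psi_r\le G_{t/2}$, which is impossible because $\psi_r$ has finite energy. If $c>0$, then
\[
\psi_r\le\sup_{\nu\ge0}\Big(G_\nu+\frac rc\Big(\nu-\frac t2\Big)\Big)-r .
\]
By~\eqref{eq:RWN} and the hypothesis, $\mathsf E(\psi_r)\le\frac rc(S(L)-t/2)-r<-r$. This contradicts~\eqref{eq:ray}, and~\eqref{eq:MT} is proved.

Next let $t'>t$ be close to $t$, so that $\hat\omega'=\hat\omega-(1-t/t')\Om_0$ is K\"ahler. Let $\mathsf E'$ be its volume-normalised energy. Expanding the wedge products and using $\Om_0\le C\hat\omega'$, we find $\mathsf E(\psi)\ge(1+C(t'-t))\,\mathsf E'(\psi)$ for bounded $\hat\omega'$-psh functions $\psi\le0$. So if $t'-t$ is small, \eqref{eq:MT} gives $\mathsf L\ge\mathsf E'-C$ on all bounded $\hat\omega'$-psh functions.

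If $\phi$ is bounded and $\Theta_{t'}$-psh, then $\frac t{t'}\phi-\rho$ is $\hat\omega'$-psh and $\J_t(\frac t{t'}\phi)=\frac t{t'}\J_{t'}\phi$. Therefore $\E_{t'}(\phi)\le C$ whenever $\int(\J_{t'}\phi)\,\eta\le0$. For a normalised $\vp\in\K$, this applies to $\phi=\env(\vp+t'\phi_{H_\vp})$, because $\J_{t'}\phi\le\vp$. Lemmas~\ref{lem:energy} and~\ref{lem:Morse} now give $\E(\vp)-\frac{t'^2}{3}\Y(\vp)\le C$. Hence
\[
\D(\vp)=\Y(\vp)-\E(\vp)\ge-\Big(1-\frac3{t'^2}\Big)\E(\vp)-C .\qedhere
\]
\end{proof}

\subsection{Coercivity and existence}

The direct method does not apply to $\D$, because $\Y$ is upper rather than lower semicontinuous. We use \ref{P1} to show that a minimising sequence loses no energy where the potentials are very negative. Bounded oscillations are then removed by convexity.

\begin{prop}\label{prop:tails}
Let $\vp_j$ be a $d_1$-bounded minimising sequence, and let $\vp_j^M=\max(\vp_j,-M)$. Then
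\[
\bar b_M:=\limsup_j\big(\E(\vp_j^M)-\E(\vp_j)\big)\longrightarrow0\qquad\text{as }M\to\infty .
\]
\end{prop}
\begin{proof}
We drop the index $j$ and write
\[
H=H_\vp=H_0\e^{\lambda n},\quad T=\Om_\vp,\quad T^M=\Om_{\vp^M},\quad w=\vp^M-\vp,\quad b_M=\E(\vp^M)-\E(\vp).
\]
Constants are independent of $j$, and they depend on $M\ge1$ or $R\ge1$ only when indicated. Terms $o(1)$ tend to zero as $j\to\infty$. We will bound
\[
x_R=\int\lambda_R\,\Om_0\wedge T
\]
from above and from below in terms of $b_M$.

By Proposition~\ref{prop:convex} and Lemma~\ref{lem:minseq}, $\Y(0,H)=\Y(\vp)-\int\vp\,\Delta(H)$ is bounded. So $\lambda$ is bounded in $W^{1,2}$, and integration by parts bounds $\int\lambda\,\Om_0\wedge T$. Since $\int B(H)\wedge T$ is bounded by~\eqref{eq:Y}, we obtain
\begin{equation}\label{eq:apriori}
\|\lambda\|_{W^{1,2}}+\int\big(\Psi(H)+\lambda\,\Om_0\big)\wedge T\le C .
\end{equation}
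The potentials are bounded in $L^2$, so $\int w\,\Om_0^2\le C/M$. The inequality $\D(\vp^M)\ge\D(\vp)-o(1)$ therefore gives
\begin{equation}\label{eq:compare}
\int B(K)\wedge T^M\ge\int B(H)\wedge T+b_M-\frac CM-o(1)\qquad\text{for all }K\in\Herm .
\end{equation}

\emph{Step 1: upper bound for $x_R$.} On the open set $\{w>0\}$ we have $T^M=\Om_0$. Hence
\[
3b_M\ge\int w\,T^2+\int w\,T\wedge\Om_0\ge\int w\,T^2+\|w\|^2_{\Om_0}.
\]
By Lemma~\ref{lem:minseq},
\[
\int B(H)\wedge(T^M-T)=\int w\big(\Delta(H)-\Delta(H_0)\big)\le\int w\,T^2+o(1)\le3b_M-\|w\|_{\Om_0}^2+o(1).
\]
Subtract~\eqref{eq:compare} with $K=H^R$, and use~\eqref{eq:trunc}. This gives
\begin{equation}\label{eq:squares}
\|\lambda_R\|^2_{T^M}+\|w\|^2_{\Om_0}\le2b_M+\frac CM+C\int\lambda_R\,\Om_0\wedge T^M+o(1).
\end{equation}
We claim that the last integral is at most $C_M/R$. The function $u=\vp^M+M$ satisfies $0\le u\le C_M$ and $du\wedge d^cu\le\frac12dd^cu^2+u\,\Om_0$. Integrating this against $\lambda^2\Om_0$, and using Stokes' theorem and Cauchy-Schwarz, we get $\int\lambda^2du\wedge d^cu\wedge\Om_0\le C_M$. One more integration by parts gives $\int\lambda^2\,\Om_0\wedge T^M\le C_M$. The claim follows from $\lambda_R\le\lambda^2/R$.

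Since $T=T^M-dd^cw$,
\[
x_R=\int\lambda_R\,\Om_0\wedge T^M+\int d\lambda_R\wedge d^cw\wedge\Om_0 .
\]
The form $dw$ vanishes almost everywhere outside $\{w>0\}$, so the last term is at most $\|\lambda_R\|_{T^M}\|w\|_{\Om_0}$. By~\eqref{eq:squares},
\begin{equation}\label{eq:upper}
x_R\le b_M+\frac CM+\frac{C_M}R+o(1).
\end{equation}

\emph{Step 2: the cost of truncating $H$.} By \ref{P1}, there are $\kappa<1/2$ and a smooth function $v$ on $\PP$ such that $\kappa\Om_0+\xi_{H_0}+dd^cv$ is K\"ahler. Over $\{\lambda>0\}$, let $\varsigma$ be the smooth section of $\PP$ given by the quotient $E/\operatorname{im}\pi_-$. Its derivative $\bar\partial\varsigma$ is vertical, with squared norm $a_+$. The vertical part of $\partial\varsigma$ has squared norm $a_-$. Pulling back the K\"ahler form by $\varsigma$ and using~\eqref{eq:fibre}, we find $c>0$ such that
\[
\kappa\Om_0+\tfrac12\Tr\big(n\F^\circ(H_0)\big)+a_--a_++(\varsigma^*dd^cv)^{1,1}\ge c\,a_--C\,a_+ .
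\]
For $R$ large, the first inequality in~\eqref{eq:trunc} then gives
\[
B(H)-B(H^R)\ge-2\kappa\,\lambda_R\,\Om_0-2\lambda_R\,(\varsigma^*dd^cv)^{1,1}.
\]
By Stokes' theorem and Cauchy-Schwarz,
\[
\Big|\int\lambda_R\,\varsigma^*dd^cv\wedge T\Big|\le C\|\lambda_R\|_T\Big(\int_{\{\lambda\ge R\}}(\Om_0+a_++a_-)\wedge T\Big)^{1/2}\le\frac C{\sqrt R}.
\]
The last bound follows from~\eqref{eq:apriori}, as $g(\pm2\lambda)\ge\lambda$ for $\lambda\ge1$. Thus
\begin{equation}\label{eq:cost}
\int\big(B(H^R)-B(H)\big)\wedge T\le2\kappa\,x_R+\frac{C}{\sqrt R}.
\end{equation}

\emph{Step 3: lower bound for $x_R$.} Fix a smooth $\zeta_0\colon\mathbb R\to[0,1]$, equal to $0$ on $(-\infty,-3/4]$ and to $1$ on $[-1/2,\infty)$. Let $\zeta=\zeta_0(\vp/M)$ and $K=H_0\e^{\zeta\chi_R(\lambda)n}$. By \ref{E3},
\[
\|\zeta\|_T\le C/M,\qquad \int_{\{\zeta<1\}}\Om_0\wedge T\le C/M .
\]
The form $B(K)$ is supported where $T^M=T$, and multiplying by $\zeta$ decreases the coefficients of $a_\pm$ in~\eqref{eq:B}. Using~\eqref{eq:apriori} for the gradient term, we get
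\[
\int B(K)\wedge T^M\le\int B(H^R)\wedge T+\frac{C_R}M .
\]
With~\eqref{eq:compare} and~\eqref{eq:cost}, this yields
\begin{equation}\label{eq:lowerx}
b_M\le2\kappa\,x_R+\frac C{\sqrt R}+\frac{C_R}M+o(1).
\end{equation}

The numbers $\bar b_M$ decrease to a finite limit $\bar b\ge0$. Letting $j\to\infty$ and then $M\to\infty$ in~\eqref{eq:lowerx} gives $\bar b\le2\kappa\limsup_jx_R+C/\sqrt R$. Now insert~\eqref{eq:upper}, let $R\to\infty$, and finally let $M\to\infty$. We obtain $\bar b\le2\kappa\bar b$. As $2\kappa<1$, this forces $\bar b=0$.
\end{proof}

\begin{prop}\label{prop:compact}
Every $d_1$-bounded minimising sequence converges for $d_1$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:minseq}, it suffices to find a convergent subsequence. We may assume that $\E(\vp_j)\to e$ and $\Y(\vp_j)\to y$, so that $y-e=\inf\D$. The sets
\[
\mathcal C_\eps=\Big\{u\in\E^2:\ \Y(u)<y+\eps,\ \ \E(u)>e-\eps,\ \ \int u\,\eta<\eps\Big\}
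\]
are geodesically convex. Since $\D\ge y-e$, on $\mathcal C_\eps$ the three quantities are within $2\eps$ of $y$, $e$ and $0$. By~\eqref{eq:concave} and Lemma~\ref{lem:minseq}, $\limsup_j\Y(\vp_j^M)\le y+3\bar b_M$. So there are $\eps_M\to0$ such that $\vp_j^M\in\mathcal C_{\eps_M}$ for $j$ large.

Fix a free ultrafilter. A bounded sequence $u_j$ in a complete CAT(0) space has an \emph{asymptotic centre}, the unique minimiser of $u\mapsto\lim d(u,u_j)^2$, where the limit is along the ultrafilter. The centre lies in every closed convex set containing a tail of the sequence, because projection onto that set does not increase distances. In a product of two spaces, the centre is the pair of centres.

Let $c_M$ be the asymptotic centre of $(\vp_j^M)_j$ in $\E^2$. It lies in the closure of $\mathcal C_{\eps_M}$. By \ref{E2}, the sublevel sets of $d_1$ are closed and convex in $\E^2\times\E^2$. Hence, for $M'>M$,
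\[
d_1(c_M,c_{M'})\le\limsup_jd_1(\vp_j^M,\vp_j^{M'})\le\bar b_M .
\]
By Proposition~\ref{prop:tails}, the $c_M$ converge in $\E^1$ to some $c$, and $\E(c)=e$. By decreasing approximation, $c$ is also a $d_1$-limit of elements of $\K\cap\mathcal C_{\eps_M}$. Up to constants tending to zero, these form a minimising sequence. Lemma~\ref{lem:minseq} then shows that $\vp_j\to c$ in $L^1$. Since $\E(\vp_j)\to\E(c)$, the convergence holds for $d_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}, part 1]
If $\D$ is coercive, then minimising sequences are bounded. Propositions~\ref{prop:compact} and~\ref{prop:limit} give a weak $Z$-critical metric.

For the converse we use the argument of Darvas and Rubinstein~\cite{DR}. Let $\vp$ be a normalised minimiser, and suppose that $\D$ is not coercive. Then there are $u_j\in\E^1$ with
\[
\E(u_j)=\E(\vp),\qquad d_1(\vp,u_j)\to\infty,\qquad \D(u_j)=o\big(d_1(\vp,u_j)\big).
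\]
Let $v_j$ be the point at distance $1$ from $\vp$ on the geodesic to $u_j$. By convexity, $\D(v_j)\to\inf\D$. Approximating the $v_j$ by elements of $\K$ and applying Proposition~\ref{prop:compact}, we find constants $k_j$ such that $v_j-k_j\to\vp$ for $d_1$. Since $\E(v_j)=\E(\vp)$, we have $k_j\to0$. This contradicts $d_1(\vp,v_j)=1$.
\end{proof}

\subsection{The numerical criterion}

Recall that $t=\sqrt3$. Suppose that $\theta+tD_L$ is K\"ahler. The class
\[
\theta+t\xi-\nu Y_L=\theta+\nu D_L+(t-\nu)\xi
\]
is then nef for $0\le\nu\le t$, and it is not pseudoeffective for $\nu>t$. As $\xi^2=-\Delta$, its volume on $[0,t]$ is $3(t-\nu)(\theta+\nu D_L)^2-(t-\nu)^3\Delta$. Integrating in $\nu$, we find
\begin{equation}\label{eq:S}
S(L)-\frac{\sqrt3}2=\frac1V\Big(\theta.D_L+\frac{\sqrt3}4\,\ell(L)\Big).
\end{equation}
So for such $L$, the inequality $S(L)<\sqrt3/2$ is the same as~\eqref{eq:stab}.

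\begin{proof}[Proof of Theorem~\ref{thm:existence}, part 3]
Let $\iota\colon L\to E$ be the inclusion, and let $f([v])=|v\circ\iota|^2/|v|^2_{H_0^*}$. Since $\theta+tD_L$ is K\"ahler, we can choose the metric on $L$ so that $t\log f$ is $\Theta_t$-psh. For $r\ge0$, the function $f+\e^{-r}$ is a ratio of Hermitian forms on $E^*$. Therefore
\[
t\log(f+\e^{-r})=\vp_r+t\phi_{H_r},\qquad\vp_r=\frac t2\log\big(|\iota|^2+\e^{-r}\big)-\frac{tr}2,
\]
for some $H_r\in\Herm$. Both $\vp_r$ and $t\log(f+\e^{-r})$ are quasi-psh, uniformly in $r$. Pushing forward~\eqref{eq:measure}, we see that $\Delta(H_r)$ has uniformly bounded total variation.

The function $\phi_r=t\log(f+\e^{-r+\rho/t})$ is $\Theta_t$-psh and equals $\vp_r+t\phi_{H_r}+O(1)$. So $u_r=\J_t\phi_r$ is $\Om_0$-psh and equals $\vp_r+O(1)$. On uniformly quasi-psh functions, the energies are Lipschitz for the uniform norm. Lemma~\ref{lem:energy} therefore gives
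\[
\D(u_r)\le\Y(u_r,H_r)-\E(u_r)+\int u_r\,\eta=-\E_t(\phi_r)-\frac{tr}2V+O(1).
\]
We have $G_\nu=\nu\log f+O(1)$, uniformly for $\nu\in[0,t]$. Indeed $\nu(\log f-\rho/t)$ is $\hat\omega$-psh, while $G_\nu-\nu\log f$ is uniformly quasi-psh with mean bounded above. Hence $\sup_\nu(G_\nu+r\nu)=\phi_r+tr+O(1)$, and~\eqref{eq:RWN} yields
\[
\D(u_r)\le V\Big(\frac t2-S(L)\Big)r+O(1).
\]
Suppose that $S(L)\ge t/2$. By coercivity, the potentials $u_r+tr/2$ are then bounded in $\E^1$. So their $L^1$-limits, which equal $\frac t2\log|\iota|^2+O(1)$, have zero Lelong numbers. This means that $\ell(L)=0$. But then~\eqref{eq:S} contradicts Mumford stability.
\end{proof}

\begin{lemma}\label{lem:nef}
Assume also \ref{P2}. If $S(L)\ge t/2$, then $-\theta.D_L\le\Delta/t$. If $-\theta.D_L\le\Delta/t$, then $\theta+tD_L$ is K\"ahler.
\end{lemma}
\begin{proof}
Let $v(\nu)=-\frac{d}{d\nu}\vol(\theta+t\xi-\nu Y_L)$. This density is supported in $[0,t]$ and has barycentre $S(L)$. Its mean on $[0,t]$ is $\bar v=3(\theta^2-\Delta)$, and
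\[
v(0)=3(\theta+t\xi)^2.Y_L=3\big(\theta^2-2t\,\theta.D_L-3\Delta\big).
\]
Consider the Okounkov body of $\theta+t\xi$ for a flag, on a modification of $\PP$, that starts with the strict transform of $Y_L$. The volume of the Okounkov body of a big class on a threefold is one sixth of the volume of the class~\cite{LM,DRWXZ}. So $v(\nu)$ is proportional to the area of the slice at height $\nu$. By the Brunn-Minkowski inequality, $v^{1/2}$ is concave on its support.

If $v(0)>\bar v$, then $\{v>\bar v\}$ is an interval containing $0$, and this forces $S(L)<t/2$. Hence $S(L)\ge t/2$ implies $v(0)\le\bar v$, which is the first assertion.

For the second, write $tD_L=-a\theta+\delta$ with $\delta.\theta=0$. Then $0<a\le\Delta/\theta^2<1/5$. As $D_L^2\ge-\Delta$,
\[
-\delta^2=a^2\theta^2-3D_L^2\le\tfrac{16}5\Delta\le5\Delta(1-a)^2 .
\]
So $\theta+tD_L=(1-a)\big(\theta+\delta/(1-a)\big)$ is K\"ahler by \ref{P2}.
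\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $-\theta.D_L>\Delta/\sqrt3$, then $S(L)<\sqrt3/2$ by Lemma~\ref{lem:nef}. For every other $L$, the class $\theta+\sqrt3D_L$ is K\"ahler, and $S(L)<\sqrt3/2$ is equivalent to~\eqref{eq:stab} by~\eqref{eq:S}. The three parts of Theorem~\ref{thm:existence} now give the equivalence.
\end{proof}

\section{Some examples and Gieseker stability}\label{sec:examples}

On $\PP^2$ we write $\theta=x\,c_1(\OO(1))$. The first example shows that Theorem~\ref{thm:main} detects walls that are invisible to Mumford stability.

\begin{exm}
Let $W\subset\PP^2$ be a complete intersection of two curves of degree $d\ge6$, not necessarily reduced. Since $H^2(\OO(-2))=0$, the Serre construction gives a vector bundle
\[
0\to\OO(-1)\to E\to\mathcal I_W(1)\to0 .
\]
It has $c_1(E)=0$ and $\Delta=d^2-1$. It is Mumford stable because $H^0(E)=0$. The bundle $E(d-1)$ is globally generated, so \ref{P1} holds for $x>2(d-1)$. Thus \ref{P1} and \ref{P2} both hold for $x\ge\sqrt5\,d$.

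The subsheaf $L=\OO(-1)$ has $\ell(L)=d^2$ and $\mu_\theta(E)-\mu_\theta(L)=x$. Any other saturated rank~$1$ subsheaf maps nontrivially to $\mathcal I_W(1)$. So it has degree at most $1-d$, and it need not be tested. We conclude that for $x\ge\sqrt5\,d$, and for any volume form $\eta$ of the correct mass, a weak $Z$-critical metric exists if and only if
\[
x>\frac{\sqrt3}{4}\,d^2 .
\]
By Theorem~\ref{thm:unique}, there is no smooth $Z$-positive solution for $x$ in the nonempty interval $[\sqrt5\,d,\sqrt3\,d^2/4]$.
\end{exm}

The constant in~\eqref{eq:stab} can be checked against an explicit smooth solution.

\begin{exm}
Let $E=T\PP^2$, and let $\beta$ and $\gamma$ be constant multiples of $\omega_{FS}$ and $\omega_{FS}^2$. The Fubini-Study metric $h$ solves~\eqref{eq:Z}, see~\cite[\S4]{KS}. It has $\Om(h)=x\,\omega_{FS}$ and $\Delta(h)=\frac34\omega_{FS}^2$. By Lemma~\ref{lem:system}, it is $Z$-positive exactly when $x>\sqrt3/2$.

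A subsheaf $L=\OO(1)\subset T\PP^2$ has $\ell(L)=1$ and $\mu_\theta(E)-\mu_\theta(L)=x/2$. So~\eqref{eq:stab} for $L$ is also the condition $x>\sqrt3/2$, while~\eqref{eq:Zstab} requires $x>1$. In particular~\eqref{eq:Zstab} is not necessary when $L$ is not a sub-bundle. The last assertion of~\cite[Theorem~1.1]{KS}, which we have not used, has to be modified for such subsheaves.
\end{exm}

\begin{proof}[Proof of Corollary~\ref{cor:Gieseker}]
Let $A$ be the polarisation and let $\omega\in c_1(A)$. Let $\mathrm{Td}_1$ and $\mathrm{Td}_2$ be the chosen representatives of the Todd classes. On a surface, the almost Hermite-Einstein equation~\cite[\S4.2]{KS} is
\[
\big(\F(h)+(k\omega+\mathrm{Td}_1)\,\id_E\big)^2=\eta_k\,\id_E,\qquad\eta_k=c_k\,\omega^2+\mathrm{Td}_1^2-2\,\mathrm{Td}_2,
\]
where the topological constant $c_k$ grows like $k^2$. This is~\eqref{eq:Z} with
\[
\theta_k=k\,c_1(A)+\tfrac12c_1(E)+\tfrac12c_1(X).
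\]
For $k$ large, $\eta_k>0$, the class $\theta_k$ is K\"ahler, and \ref{P1} and \ref{P2} hold.

Let $L\subset E$ be saturated of rank~$1$. A Gieseker stable bundle is Mumford semistable, so $A.D_L\le0$. By Riemann-Roch,
\[
\tfrac12\chi(E\otimes A^k)-\chi(L\otimes A^k)=-\theta_k.D_L-\tfrac12\ell(L).
\]
If $A.D_L=0$, this number is independent of $k$, and it is positive by Gieseker stability. So~\eqref{eq:stab} holds for $L$.

Otherwise $A.D_L\le-1/2$. Since $D_L^2\ge-\Delta$, the Hodge index theorem gives $\|D_L\|\le C|A.D_L|$ for any fixed norm, with $C$ independent of $L$. Hence $-\theta_k.D_L\ge(k-C)/2$, which exceeds $|\Delta|/\sqrt3$ for $k$ large.

Thus for all large $k$, the bundle $E$ is Mumford stable with respect to $\theta_k$ and satisfies the criterion of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
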